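\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bP}{\overline{P}}

\begin{document}
\title{Stable laws, escape times and fractional response\\ for random maps near a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study i.i.d.\ compositions of smooth maps of a compact manifold with a common fixed point which attracts on average. The maps are perturbed so that this point moves by a random amount of order $\eps$. We show that the linearised affine random walk governs the nonlinear system at every scale, through its Kesten exponent $\alpha$ and its tail measure. We find the exact asymptotics of the stationary measure and prove an exponential escape law at times of order $\eps^{-\alpha}$. For $\alpha<2$, Birkhoff sums converge to a stable process, a L\'evy process or a Brownian motion, according to the time scale. Stationary averages are smooth in the perturbation up to order $\alpha$, where a singular term appears. As an application we compute, in every dimension, the singularity of the top Lyapunov exponent of random matrices close to an affine random walk. No density assumption is made.
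\end{abstract}

\section{Introduction and main results}

Let $X$ be a compact smooth manifold of dimension $d\ge2$, possibly with boundary. Let $o$ be an interior point, and identify a neighbourhood of $o$ with a neighbourhood of $0$ in the Euclidean space $V=\R^d$. Let $f_t:X\to X$ be a random family of maps, smooth in $(t,y)$ for $t$ in a compact interval around $0$. The maps need not be invertible. With independent copies $f_{t,n}$ of this family, we form the Markov chain
\begin{equation}\label{chain}
Y^y_{t,0}=y,\qquad Y^y_{t,n}=f_{t,n}(Y^y_{t,n-1})\quad(n\ge1),
\end{equation}
whose transition operator is $P_t\ph(y)=\E\ph(f_t(y))$. We suppose that, almost surely and for a fixed integer $m\geq1$,
\[
f_0(o)=o,\qquad f_t(o)=t^mQ+O(t^{m+1}),
\]
and we put $M=Df_0(o)$. Unless otherwise stated $t\geq0$, and $\eps=t^m$.

At distance of order $\eps$ from $o$, the chain is to first order $\eps$ times the affine random walk
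\begin{equation}\label{aff}
X_n=M_nX_{n-1}+Q_n .
\end{equation}
This walk is well understood. Its stationary measure has a power tail (see \cite{Ke,Go,GL16}), and its Birkhoff sums converge to stable laws when the tail index is less than $2$ (see \cite{GL08,BDG,GGL}). Gao, Guivarc'h and Le Page \cite{GGL} proved the latter result for generic matrices. They observed that its robustness makes it possible to look for stable laws in natural multidimensional stochastic systems.

There is an obstacle. The power tail comes from long runs of expansion, and these runs carry the orbit \eqref{chain} out of the region where the linearisation is valid. Physicists know the resulting bursts as on-off intermittency or bubbling, and have predicted power laws for them from one-dimensional models (see \cite{PST,VHO}). In this paper we prove exact laws of this kind, in any dimension and for a general nonlinearity.

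We write $\Pi_n=M_n\cdots M_1$ and $\kappa(s)=\lim_n(\E|\Pi_n|^s)^{1/n}$. For a pair $(Q,M)$ whose norm has moments of all orders, condition $C$ of \cite{GGL} consists of the following requirements.
\\ $C_1$\quad $M$ is invertible. The closed semigroup generated by the support of its law leaves invariant no finite union of proper nonzero subspaces, and it contains a matrix with a simple dominant eigenvalue.
\\ $C_2$\quad The top Lyapunov exponent of $\Pi_n$ is negative, and $\kappa(\alpha)=1$ for some $\alpha>0$.
\\ $C_3$\quad $\E|M^{-1}|^{\alpha+\delta}<\infty$ for some $\delta>0$.
\\ $C_4$\quad No point of $V$ is almost surely fixed by $x\mapsto Mx+Q$.

By convexity of $\log\kappa$, we have $\kappa<1$ on $(0,\alpha)$ and $\kappa>1$ on $(\alpha,\infty)$. Let $\bP\ph(x)=\E\ph(Mx)$, and let $\rho.\nu$ be the image of a measure $\nu$ under $x\mapsto\rho x$. The walk \eqref{aff} has a unique stationary measure $\eta$. Our main external input is Theorem C of \cite{GL16} (see also \cite[Theorem 2.4]{GGL}). It provides a nonzero Radon measure $\Lambda=\sigma_\alpha\otimes r^{-\alpha-1}dr$ on $V\setminus\{0\}$, where $\sigma_\alpha$ is a finite measure on the unit sphere, such that $\Lambda\bP=\Lambda$ and
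\begin{equation}\label{kesten}
\lim_{\eps\to0_+}\eps^{-\alpha}(\eps.\eta)(\psi)=\Lambda(\psi).
\end{equation}
Here $\psi$ is any continuous function with $|\psi(x)|\le C\min(|x|,1)^s$ for some $s>\alpha$. Moreover, neither $\eta$ nor $\Lambda$ charges a proper affine subspace \cite[Proposition 2.1, Theorem 2.4]{GGL}.

Our hypothesis is the following condition $H$.
\\ $H_1$\quad For every $r$, the $C^r$ norm of $(t,y)\mapsto f_t(y)$ has moments of all orders.
\\ $H_2$\quad The pair $(Q,M)$ satisfies condition $C$.
\\ $H_3$\quad The Dirac mass at $o$ is the only $P_0$-stationary probability measure.

For example, let $(Q,M)$ be bounded and satisfy $C$, with $\E\log|M|<0$. Then $H$ holds on a large ball for $f_t(y)=\tanh(My+tQ)$, where $\tanh$ acts on each coordinate. Projective examples are given below. In all cases $(Q,M)$ may take only finitely many values.

We denote by $G=\sum_{n\ge0}P_0^n$ the potential kernel of the unperturbed chain. We fix a smooth function $\chi:X\to[0,1]$, supported in the chart and equal to $1$ near $o$. For a function $u$ on $X$, the product $\chi u$ is also regarded as a function on $V$.

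\begin{theorem}\label{Tstat}
Assume $H$. For small $t$ there is a unique $P_t$-stationary probability measure $\nu_t$, and as $t\to0_+$:
\\ 1) $\eps^{-1}.\nu_t$ converges weakly to $\eta$.
\\ 2) If $\rho\to0$ and $\eps/\rho\to0$, then $(\rho/\eps)^\alpha(\rho^{-1}.\nu_t)$ converges vaguely to $\Lambda$ on $V\setminus\{0\}$.
\\ 3) $\eps^{-\alpha}\nu_t$ converges vaguely on $X\setminus\{o\}$ to a Radon measure $\nu_*$. This measure is $P_0$-invariant, and $\rho^\alpha(\rho^{-1}.\nu_*)\to\Lambda$ as $\rho\to0$. For every Lipschitz function $\ph$ vanishing near $o$,
\begin{equation}\label{nustar}
\nu_*(\ph)=\Lambda\big((I-\bP)(\chi\,G\ph)\big).
\end{equation}
\end{theorem}

The measure $\nu_*$ describes the bursts. By \eqref{nustar}, it depends on the perturbation only through $\Lambda$.

We turn to Birkhoff sums. Let $\ph$ be a smooth real function with $\ph(o)=0$, and let $v$ be its gradient at $o$. We put
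\[
S_n=\sum_{j=0}^{n-1}\ph(Y_{t,j}),\qquad \Theta(y)=\sum_{j\ge1}\ph(Y^y_{0,j}),\qquad Z=\sum_{j\ge1}\Pi_j ,
\]
where the chain defining $S_n$ starts either from $o$ or from the law $\nu_t$.

\begin{theorem}\label{Tlim}
Assume $H$ and $\alpha<2$. Let $t\to0_+$ and $n\to\infty$, and put $\tau=n\eps^\alpha$. In each of the following cases, the finite-dimensional distributions of $\big((S_{\lfloor ns\rfloor}-nsb)/a\big)_{s\ge0}$ converge to those of the L\'evy process with characteristic functions $e^{s\Psi(\xi)}$.
\\ 1) If $\tau\to0$, then $a=\eps n^{1/\alpha}$, $b=\nu_t\big(\ph/(1+\ph^2/a^2)\big)$ and
\[
\Psi(\xi)=\int\Big[(e^{i\xi\ip vx}-1)\,\E e^{i\xi\ip v{Zx}}-\frac{i\xi\ip vx}{1+\ip vx^2}\Big]d\Lambda(x).
\]
Up to a drift, this is the $\alpha$-stable exponent $C_\alpha(\xi v)$ of \cite{GGL}.
\\ 2) If $\tau\to\tau_0\in(0,\infty)$, then $a=1$, $b=\nu_t(\ph)$ and
\[
\Psi(\xi)=\tau_0\int\big[(e^{i\xi\ph(y)}-1)\,\E e^{i\xi\Theta(y)}-i\xi\ph(y)\big]d\nu_*(y).
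\]
3) If $\tau\to\infty$, then $a=\sqrt\tau$, $b=\nu_t(\ph)$ and $\Psi(\xi)=-\sigma_\ph^2\xi^2/2$, where
$\sigma_\ph^2=\nu_*(\ph^2+2\ph\,\E\Theta)$.
\\ If $v\neq0$, the three limits are non-degenerate.
\end{theorem}

The time scale $\eps^{-\alpha}$ is that of the first burst. This holds for every $\alpha>0$, and in its local form it needs no assumption on the global dynamics.

\begin{theorem}\label{Texit}
Let $O$ be an open neighbourhood of $o$, and let $T_O$ be the first exit time of $Y^o_{t,n}$ from $O$.
\\ 1) Assume $H$, $\nu_*(\partial O)=0$ and $\nu_*(X\setminus O)>0$. Then $\eps^\alpha T_O$ converges in law, as $t\to0_+$, to the exponential law with parameter
\[
\Gamma(O)=\int_{X\setminus O}\mathbb P\big(Y^y_{0,j}\in O\text{ for all }j\ge1\big)\,d\nu_*(y)\in(0,\infty).
\]
2) Assume only $H_1$ and $H_2$. If $O$ is a small enough ball centred at $o$, with radius outside a countable set, then $\eps^\alpha T_O$ converges in law to an exponential law with parameter in $(0,\infty)$.
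\end{theorem}

The exponent $\alpha$ also gives the exact regularity of stationary averages in the parameter.

\begin{theorem}\label{Tresp}
Assume $H$, and let $\ph_t(y)$ be smooth in $(t,y)$. There are a function $c(t)$, smooth near $0$, and a constant $\mathcal C$ such that, as $t\to0_+$,
\[
\nu_t(\ph_t)=c(t)+\begin{cases}(\mathcal C+o(1))\,\eps^\alpha,&\alpha\notin\mathbb N,\\ (\mathcal C+o(1))\,\eps^\alpha\log(1/\eps),&\alpha\in\mathbb N.\end{cases}
\]
The constant is given by \eqref{const}. If $m=1$, the function $t\mapsto\nu_t(\ph)$ is differentiable at $0$ for every smooth $\ph$ if and only if $\alpha>1$.
\end{theorem}

Our last result concerns the top Lyapunov exponent $\lambda(t)$ of i.i.d.\ products of the first of the two matrices
\[
A(t)=\begin{pmatrix}M(t)&t^{m_1}Q(t)\\ t^{m_2}v(t)^*&1\end{pmatrix},\qquad
B(t)=\begin{pmatrix}M(t)&t^{m}Q(t)\\ v(t)^*&1\end{pmatrix}.
\]
They act on $V\oplus\R$. The exponents $m_1,m_2\geq0$ are integers with $m=m_1+m_2\ge1$. For $t\ne0$ the two matrices are conjugate by a deterministic matrix. If $m_1=0$, then $A(0)$ is the matrix of the affine walk \eqref{aff}.

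We assume that $(M(t),Q(t),v(t))$ is smooth in $t$. We also assume that the suprema over $t$ of $|B(t)^{-1}|$, and of the norm of each derivative of this triple (order $0$ included), have moments of all orders. Write $M,Q,v$ for the values at $t=0$, and put
\begin{gather*}
W=\sum_{n\ge1}\Pi_{n-1}^*v_n,\qquad g_\pm(w)=\Lambda\{x:\pm\ip wx>1\},\\
b_\pm=\E\big[g_\pm(W)-g_\pm(W-v_1)\big].
\end{gather*}

\begin{theorem}\label{Tlyap}
Assume that $(Q,M)$ and $(v,M^*)$ satisfy condition $C$. Then $b_\pm\ge0$ and $b_++b_->0$. There is a smooth function $c$, with $c(0)=0$, such that as $t\to0_+$
\begin{align*}
\lambda(t)&=c(t)+\Big(\frac{\pi\,(b_++b_-\cos\pi\alpha)}{\sin\pi\alpha}+o(1)\Big)\eps^\alpha&&\text{if }\alpha\notin\mathbb N,\\
\lambda(t)&=c(t)+\Big((-1)^{\alpha+1}b_+-b_-+o(1)\Big)\eps^\alpha\log(1/\eps)&&\text{if }\alpha\in\mathbb N.
\end{align*}
If $m=1$ and $\alpha\notin\mathbb N$, then $\lambda$ agrees near $0$ with a polynomial up to $O(|t|^\alpha)$, and with no polynomial up to $o(|t|^\alpha)$.
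\end{theorem}

All five theorems rest on one estimate, Proposition \ref{Pholder}. It says that potentials $G\ph$ of the nonlinear chain satisfy a scale-invariant H\"older inequality at the critical exponent $\alpha$. We insert it in the identity
\[
\nu_t(\ph)=\nu_t\big((P_t-P_0)G\ph\big).
\]
The right-hand side is then carried by the scale $\eps$, where the chain is affine. In this way the probability of a macroscopic burst is read off from \eqref{kesten}.

\begin{remark}~\\
a) Suppose that $v$ is deterministic and $\alpha\in(0,1)\cup(1,2)$. By \cite[Proposition 2.6]{GGL} and its proof, $b_\pm z^{-\alpha}$ are the two tails of the L\'evy measure of the stable limit of $\sum_j\ip v{X_j}$. The coefficient of $\eps^\alpha$ in Theorem \ref{Tlyap} is the finite part of the integral of $\log|1+z|$ against this measure. So the stable law of \cite{GGL} determines the singularity of $\lambda$.
\\ b) We take $d\ge2$, as in \cite{GGL}. The proofs also apply for $d=1$ if $\log|M|$ is non-arithmetic.
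\\ c) We do not treat invariant submanifolds of positive dimension, Birkhoff sums for $\alpha\geq2$, or rates of convergence. The moment and smoothness assumptions are not optimised.
\end{remark}

We end with the closest earlier work. Power tails for nonlinear maps are proved in \cite{Go,Mi,ABB}, and stable limits in \cite{Mi}. There the maps are asymptotically linear at infinity, with scalar or conformal linear parts, so large excursions stay in the linear regime. Random systems with a repelling or neutral invariant set are studied, without perturbation, in \cite{BS,GH}. Our use of homogeneous eigenfunctions as Lyapunov functions goes back to Baxendale and Stroock \cite{BS}, and the identity above is in the spirit of Goldie's implicit renewal theory \cite{Go}.

H\"older continuity of Lyapunov exponents at irreducible laws is due to Le Page \cite{LP}. Pointwise H\"older bounds at reducible laws were obtained in \cite{TV} in dimension two, and recently in \cite{BSTV,Ba} in higher dimension. These are upper bounds, whereas Theorem \ref{Tlyap} gives the exponent and the coefficient in its setting. A singularity of this type was predicted by Derrida and Hilhorst \cite{DH} for a family of positive $2\times2$ matrices, by matching two scales as in Theorem \ref{Tstat}. For that family, Genovese, Giacomin and Greenblatt \cite{GGG} proved the prediction when $\alpha<1$ and the law has a compactly supported $C^1$ density. Havret \cite{Ha} established the regular part of the expansion.

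\section{Moment estimates and spectral gap properties}\label{S2}

We embed $X$ in the unit ball of a space $\R^N\supset V$, with $o=0$, so that $X$ and $V$ coincide in a ball $\{|y|<r_0\}$. We may assume that $\chi$ is supported in $\{|y|\le r_0/2\}$ and equals $1$ on $\{|y|\le r_1\}$. We extend $M$ by $0$ on $V^\perp$, and we write $\br y=|y|+\eps$.

The letters $C,c$ denote positive constants independent of $t$, of $n$, of the points and of the scale $\rho$ used below. Estimates are claimed for $0\le t\le t_0$, where $t_0>0$, like $C$ and $c$, may depend on the exponents involved.

By $H_1$ there is a random variable $K\ge1$, with moments of all orders, such that for $y,y'\in X$
\begin{gather}
|M|+|Q|\le K,\qquad |f_t(y)-f_t(y')|\le K|y-y'|,\label{lip}\\
|f_t(y)-f_t(y')-M(y-y')|\le K(|y|+|y'|+t)|y-y'|,\label{lin}\\
|f_t(y)-f_0(y)-\eps Q|\le Kt\br y .\label{pert}
\end{gather}
Inequality \eqref{lin} is the mean value inequality if $|y|,|y'|<r_0$, and it follows from \eqref{lip} otherwise. Since $t=\eps^{1/m}$ and $\br y\le2$, we get for $t>0$
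\begin{equation}\label{rel}
|f_t(y)-f_0(y)|\le3K\br y\,(\eps/\br y)^{1/m},\qquad |f_t(y)|\le4K\br y .
\end{equation}
By induction, for each $n$ there is a variable $K_n$ with moments of all orders such that
\begin{equation}\label{finite}
|Y^y_{t,n}-Y^y_{0,n}|\le K_n(\eps+t|y|),\qquad |Y^y_{0,n}-\Pi_ny|\le K_n|y|^2 .
\end{equation}

For each $s>0$ there is a function $h_s(x)=\int|\ip\xi x|^sd\nu_s^*(\xi)$ on $V$, positive outside $0$, with $\bP h_s=\kappa(s)h_s$. Here $\nu_s^*$ is a finite measure on the sphere (see \cite[Theorem 2.6]{GL16} or \cite[Section 5]{GGL}). We extend $h_s$ to $\R^N$ by $h_s(x+x')=h_s(x)+|x'|^s$ for $x'\in V^\perp$. Then $h_s(z)\asymp|z|^s$, and $\E h_s(Mz)\le\kappa(s)h_s(z)$ with equality on $V$. For $0<\gamma\le\min(s,1)$ we have
\[
|h_s(z)-h_s(z')|\le C|z-z'|^\gamma(|z|+|z'|)^{s-\gamma}.
\]
Hence \eqref{lin} gives, for such $\gamma$,
\begin{equation}\label{hs}
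\big|\E h_s(f_t(y)-f_t(y'))-\E h_s(M(y-y'))\big|\le C(|y|+|y'|+t)^\gamma\,h_s(y-y').
\end{equation}

\begin{pro}\label{Pmom}
If $0<s<\alpha$, then $\E|Y^y_{t,n}|^s\le Ce^{-cn}|y|^s+C\eps^s$. In particular $Y^y_{0,n}\to o$ almost surely, and every $P_t$-stationary probability measure $\nu$ satisfies $\nu(\br y^s)\le C\eps^s$.
\end{pro}
\begin{proof}
Let first $t=0$. By \eqref{hs} with $y'=o$, there are $\vartheta<1$ and $\delta>0$ such that $P_0h_s\le\vartheta h_s$ on $\{h_s\le\delta\}$. The function $h=\min(h_s,\delta)$ satisfies $P_0h\le h$ on $X$, so $P_0^nh$ decreases with $n$.

For any points $y_n$, the limit points of $n^{-1}\sum_{j<n}P_0^j(y_n,\cdot)$ are stationary, so they equal the Dirac mass at $o$. Hence $P_0^nh\to0$ uniformly. Choose $n_0\geq1$ with $P_0^{n_0}h\le\vartheta\delta$. Then $P_0^{n_0}h\le\vartheta h$ everywhere. As $h\asymp|y|^s$ on $X$, the claim follows for $t=0$.

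Now choose $n_1$ with $2^s\E|Y^y_{0,n_1}|^s\le|y|^s/4$. By \eqref{finite}, for small $t$ we have $\E|Y^y_{t,n_1}|^s\le|y|^s/2+C\eps^s$. We iterate this inequality, and use \eqref{rel} for the remaining steps.
\end{proof}

The next statement is of a classical type (compare \cite{LP,BM}). Its proof is a simple form of the argument of Section \ref{S3}. We denote by $P_t^{(2)}$ the operator of the two-point motion $(y,y')\mapsto(f_t(y),f_t(y'))$.

\begin{pro}\label{Pgap}
For some $\theta_0\in(0,\min(\alpha,1))$,
\[
\E|Y^y_{t,n}-Y^{y'}_{t,n}|^{\theta_0}\le Ce^{-cn}|y-y'|^{\theta_0}.
\]
Hence $P_t$ has a unique stationary probability measure $\nu_t$, and it has a spectral gap on $\theta_0$-H\"older functions which is uniform in $t$. For $0<\beta<\alpha$,
\begin{equation}\label{couple}
\E|Y^y_{t,n}-Y^{y'}_{t,n}|^\beta\le Ce^{-cn}(\br y+\br{y'})^\beta .
\end{equation}
\end{pro}
\begin{proof}
Fix $0<\gamma<\min(\alpha,1)$. By Proposition \ref{Pmom}, the function $U=G(|\cdot|^\gamma)$ is continuous. By \eqref{pert}, $P_tU=U-|y|^\gamma+o(1)$ uniformly as $t\to0$. Put
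\[
\mathcal D=h_\gamma(y-y'),\qquad \mathcal U=1+U(y)+U(y'),\qquad \omega=|y|^\gamma+|y'|^\gamma .
\]
By \eqref{hs}, and because $\mathcal U$ is bounded,
\[
P_t^{(2)}\mathcal D\le(\kappa(\gamma)+C\omega+o(1))\mathcal D,\qquad P_t^{(2)}\mathcal U\le(1-c\omega+o(1))\mathcal U .
\]
Let $\mathcal H=\mathcal D^p\mathcal U^{1-p}$, where $p\in(0,1)$ satisfies $pC\le(1-p)c$. H\"older's inequality and the inequality of arithmetic and geometric means give
\[
P_t^{(2)}\mathcal H\le\big(1-p(1-\kappa(\gamma))+o(1)\big)\mathcal H .
\]
Since $\mathcal H\asymp|y-y'|^{p\gamma}$, the first assertion holds with $\theta_0=p\gamma$. It shows that $P_t^n$ contracts the H\"older seminorm exponentially fast, which gives uniqueness and the gap.

For $\beta\le\theta_0$, inequality \eqref{couple} follows from Jensen's inequality. For $\beta>\theta_0$, we interpolate between $\theta_0$ and some $s\in(\beta,\alpha)$, using Proposition \ref{Pmom}.
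\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{Tstat}]
By Proposition \ref{Pmom}, the measures $\eps^{-1}.\nu_t$ have bounded moments of each order $s<\alpha$. Their limit points are probability measures on $V$. For $x$ in a bounded subset of $V$, \eqref{lin} and \eqref{pert} give
\begin{equation}\label{micro}
|\eps^{-1}f_t(\eps x)-Mx-Q|+|\eps^{-1}f_0(\eps x)-Mx|\le CKt .
\end{equation}
So every limit point is stationary for \eqref{aff}, and equals $\eta$.
\end{proof}

\section{Potentials at the critical exponent and homogeneity of the stationary measures}\label{S3}

Let $0<\rho\le1$ and $0<\gamma\le\min(\alpha,1)/2$. We put $\varpi(r)=\min(r^{\alpha+\gamma},r^{\alpha-\gamma})$ and
\[
U_\rho=G\big(\varpi(|\cdot|/\rho)\big).
\]

\begin{lemma}\label{Lpot}
With $r=|y|/\rho$, we have $U_\rho(y)\le C\min(r^\alpha,r^{\alpha-\gamma})$.
\end{lemma}
\begin{proof}
The bound $Cr^{\alpha-\gamma}$ follows from Proposition \ref{Pmom}. It remains to prove the bound $Cr^\alpha$ for small $r$. Put
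\[
\Phi_0=h_\alpha-\rho^{-\gamma}h_{\alpha+\gamma},\qquad \Phi=\max(\Phi_0,h_\alpha/2)\asymp|y|^\alpha .
\]
We have $\Phi=\Phi_0$ when $r$ is less than some constant. Hence $\Phi\le\Phi_0+C|y|^\alpha r^{2\gamma}$ everywhere. If $|y|<r_0$, then $y\in V$, and \eqref{hs} gives
\[
P_0h_\alpha\le h_\alpha+C|y|^{\alpha+2\gamma},\qquad P_0h_{\alpha+\gamma}\ge\kappa(\alpha+\gamma)h_{\alpha+\gamma}-C|y|^{\alpha+2\gamma}.
\]
We now use $|y|\le r$, $|f_0(y)|\le K|y|$ and $\kappa(\alpha+\gamma)>1$. There is $r_2>0$, independent of $\rho$, such that for $r\le r_2$
\[
P_0\Phi\le\Phi-c|y|^\alpha r^\gamma+C|y|^\alpha r^{2\gamma}\le\Phi-\tfrac c2\,\rho^\alpha\varpi(r).
\]
Let $T$ be the first time at which $|Y^y_{0,n}|>r_2\rho$. By optional stopping,
\[
\tfrac c2\rho^\alpha\,\E\sum_{n<T}\varpi(|Y^y_{0,n}|/\rho)+\E\big[\Phi(Y^y_{0,T});T<\infty\big]\le\Phi(y).
\]
On $\{r>r_2\}$ the first bound gives $U_\rho\le C\rho^{-\alpha}\Phi$. The Markov property at time $T$ now yields $U_\rho(y)\le C\rho^{-\alpha}\Phi(y)\le Cr^\alpha$.
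\end{proof}

We call \emph{test function} a bounded function $\psi$ on $\R^N$, with $\psi(0)=0$, such that for some $s>\alpha$ and some $\theta\in(0,s]$
\begin{equation}\label{test}
|\psi(x)-\psi(x')|\le C|x-x'|^\theta\min(|x|\vee|x'|,1)^{s-\theta}.
\end{equation}
The inequality remains true when $\theta$ or $s$ is decreased. Examples are $\min(|x|,1)^s$ with $s>\alpha$, and bounded Lipschitz functions vanishing near $0$. A smooth function on $X$ which vanishes at $o$ to an order greater than $\alpha$ is the restriction of a test function. We write $\psi_\rho(y)=\psi(y/\rho)$.

\begin{pro}\label{Pholder}
Let $\psi$ be a test function, and let $u=\rho^\alpha G\psi_\rho$. For some $\theta\in(0,\min(\alpha,1)/2]$ independent of $\rho$, we have $u(o)=0$ and
\begin{equation}\label{holder}
|u(y)-u(y')|\le C|y-y'|^\theta\,\Omega(|y|\vee|y'|),\qquad \Omega(R)=R^{\alpha-\theta}\min(1,\rho/R)^\theta .
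\end{equation}
\end{pro}
\begin{proof}
Choose $\gamma$ as above with $\alpha+2\gamma\le s$. The series $G\psi_\rho$ converges by Lemma \ref{Lpot}. For $y\ne y'$ put
\begin{gather*}
r=(|y|\vee|y'|)/\rho,\qquad\omega=\min(r,1)^\gamma,\\
\mathcal D=h_\alpha(y-y'),\qquad\mathcal U=U_\rho(y)+U_\rho(y').
\end{gather*}
Since $|y|\vee|y'|\le\min(r,1)$ and $\kappa(\alpha)=1$, inequality \eqref{hs} gives
\[
P_0^{(2)}\mathcal D\le(1+C\omega)\mathcal D .
\]
Lemma \ref{Lpot} gives $\varpi(r)\ge c\,\omega\,\mathcal U$, so that
\[
P_0^{(2)}\mathcal U\le\mathcal U-\varpi(r)\le(1-c\omega)\mathcal U .
\]
Thus the possible growth of $\mathcal D$ and the decrease of $\mathcal U$ have the same rate $\omega$. Let $\mathcal H=\mathcal D^p\mathcal U^{1-p}$, which is $0$ on the diagonal, and let $\theta=p\alpha$. We take $p\le1/2$ so small that $pC\le c/4$, that $\theta\le\gamma/2$, and that \eqref{test} holds with this $\theta$. By H\"older's inequality,
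\[
P_0^{(2)}\mathcal H\le(1+C\omega)^p(1-c\omega)^{1-p}\,\mathcal H\le(1-c\omega/4)\,\mathcal H .
\]
Summing, we obtain $\sum_{n\ge0}(P_0^{(2)})^n(\omega\mathcal H)\le C\mathcal H$.

We have $\mathcal U\ge\varpi(r)\ge\min(r,1)^{\alpha+\gamma}$. Hence, by \eqref{test},
\[
|\psi_\rho(y)-\psi_\rho(y')|\le C\rho^{-\theta}|y-y'|^\theta\min(r,1)^{\alpha+2\gamma-\theta}\le C\rho^{-\theta}\omega\mathcal H .
\]
Therefore $|u(y)-u(y')|\le C\rho^{\alpha-\theta}\mathcal H$. Finally, Lemma \ref{Lpot} and $\gamma(1-p)\ge\theta$ give $\mathcal H\le C|y-y'|^\theta r^{\alpha-\theta}\min(1,1/r)^\theta$.
\end{proof}

The function $\Omega$ is nondecreasing, and $\Omega(KR)\le K^\alpha\Omega(R)$ for $K\ge1$. It follows that $\tilde u=\chi u$ satisfies \eqref{holder} on all of $V$. Indeed, if $|y|,|y'|<r_0$ we use the product rule. If $|y'|\ge r_0$ and $\tilde u(y)\neq0$, then $|y-y'|\ge|y'|/2$, and we use $|\tilde u(y)|\le C|y|^\theta\Omega(|y|)$.

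We can now compare the nonlinear chain with the affine walk.

\begin{pro}\label{Pcomp}
With the same notation:
\\ a) $|\nu_t(\psi_\rho)|\le C(\eps/\rho)^\alpha$.
\\ b) $(\rho/\eps)^\alpha\nu_t(\psi_\rho)-\eps^{-\alpha}(\eps.\eta)(\tilde u-\bP\tilde u)\to0$ as $t\to0_+$, uniformly in $\rho\in(0,1]$.
\\ c) $|\tilde u-\bP\tilde u-\rho^\alpha\psi_\rho|(x)\le C\rho^{\theta/2}\min(|x|,1)^{\alpha+\theta/2}$ for $x\in V$.
\end{pro}
\begin{proof}
We have $u-P_0u=\rho^\alpha\psi_\rho$. The measure $\nu_t$ is stationary for $P_t$, and $\eps.\eta$ is stationary for $x\mapsto Mx+\eps Q$. Therefore
\[
(\rho/\eps)^\alpha\nu_t(\psi_\rho)=(\eps^{-1}.\nu_t)(J_t),\qquad \eps^{-\alpha}(\eps.\eta)(\tilde u-\bP\tilde u)=\eta(\tilde J_t),
\]
where
\begin{align*}
J_t(x)&=\eps^{-\alpha}\,\E\big[u(f_t(\eps x))-u(f_0(\eps x))\big],\\
\tilde J_t(x)&=\eps^{-\alpha}\,\E\big[\tilde u(\eps Mx+\eps Q)-\tilde u(\eps Mx)\big].
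\end{align*}
By \eqref{holder} and \eqref{rel}, both functions are bounded by $C(1+|x|)^{\alpha-\theta/m}$. This exponent is less than $\alpha$, so Proposition \ref{Pmom} gives a). It also shows that the contribution of $\{|x|>L\}$ to both integrals tends to $0$ as $L\to\infty$, uniformly in $t$ and $\rho$.

Fix $L$. For small $t$, the restriction of $\eps^{-1}.\nu_t$ to $\{|x|\le L\}$ is carried by $V$. On this ball the functions $\tilde J_t$ are uniformly $\theta$-H\"older, by \eqref{holder}. Outside an event of probability $o(\eps^\alpha)$, the four points at which $u$ and $\tilde u$ are evaluated have norm at most $r_1$, and there $u=\tilde u$. Hence \eqref{holder} and \eqref{micro} give $|J_t-\tilde J_t|\le Ct^\theta+o(1)$ on the ball. Since $\eps^{-1}.\nu_t\to\eta$, assertion b) follows.

For $|x|>r_1$, assertion c) holds because $|\tilde u|\le C\rho^\theta$ and $\psi$ is bounded. For $|x|\le r_1$, the quantity to be estimated is $\E[u(f_0(x))-\tilde u(Mx)]$. If $K|x|\le r_1$, then by \eqref{holder} and \eqref{lin} the difference inside the expectation is at most $C(K|x|^2)^\theta\Omega(K|x|)$. If $K|x|>r_1$, each of its two terms is at most
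\[
C(K|x|)^\theta\Omega(K|x|)\le C'(K|x|)^{2\theta}\Omega(K|x|).
\]
The expectation is therefore at most $C|x|^{2\theta}\Omega(|x|)\le C\rho^{\theta/2}|x|^{\alpha+\theta/2}$.
\end{proof}

In particular, for every $s>\alpha$ and $0<\rho\le1$,
\begin{equation}\label{tail}
\nu_t\big(\min(|y|/\rho,1)^s\big)\le C(\eps/\rho)^\alpha .
\end{equation}
Put $\mu_t=(\rho/\eps)^\alpha(\rho^{-1}.\nu_t)$. Applying \eqref{tail} at the scales $\delta\rho$ and $\rho/\delta$, we get for $0<\delta<1$
\begin{equation}\label{dom}
\int_{|x|\le\delta}(|x|+\eps/\rho)^sd\mu_t\le C\delta^{s-\alpha}+C(\eps/\rho)^{s-\alpha},\qquad \mu_t\{|x|\ge1/\delta\}\le C\delta^\alpha .
\end{equation}
(The last set carries no mass if $\rho/\delta>1$.) This gives a principle of \emph{dominated convergence}. Suppose that $\eps/\rho\to0$ and that $\mu_t$ converges vaguely outside $0$. Then we may pass to the limit in $\mu_t(\psi_t)$ whenever $\psi_t$ converges to a continuous function, locally uniformly outside $0$, and $|\psi_t(x)|\le C\min(|x|+\eps/\rho,1)^s$ for some $s>\alpha$.

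\begin{proof}[Proof of parts 2 and 3 of Theorem \ref{Tstat}]
Let $\psi$ be a test function. By Proposition \ref{Pcomp} b), c) and by \eqref{kesten},
\begin{equation}\label{match}
(\rho/\eps)^\alpha\nu_t(\psi_\rho)=(\rho/\eps)^\alpha\big((\eps/\rho).\eta\big)(\psi)+O(\rho^{\theta/2})+o(1).
\end{equation}
If $\rho\to0$ and $\eps/\rho\to0$, the right-hand side tends to $\Lambda(\psi)$. This proves part 2.

Now let $\rho=1$. The function $\tilde u-\bP\tilde u$ is continuous, and by c) it satisfies the growth condition of \eqref{kesten}. So b) gives $\eps^{-\alpha}\nu_t(\psi)\to\Lambda(\tilde u-\bP\tilde u)$. Hence $\eps^{-\alpha}\nu_t$ has a vague limit $\nu_*$. By dominated convergence, \eqref{nustar} holds for every test function.

Let $\ph$ be continuous and vanish near $o$. Then $P_t\ph\to P_0\ph$ uniformly, and $|P_t\ph|\le C\br y^s$ for every $s$. Passing to the limit in $\nu_t(P_t\ph)=\nu_t(\ph)$ gives the invariance of $\nu_*$. Finally, letting $t\to0$ in \eqref{match} with $\rho$ fixed gives $\rho^\alpha\nu_*(\psi_\rho)=\Lambda(\psi)+O(\rho^{\theta/2})$.
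\end{proof}

\section{Asymptotic expansions and the proofs of Theorems \ref{Tlim}, \ref{Texit} and \ref{Tresp}}\label{S4}

From now on $k\geq 0$ is the largest integer strictly less than $\alpha$, and $j^k$ denotes the Taylor polynomial of degree $k$ at $o$.

\begin{proof}[Proof of Theorem \ref{Tresp}]
We first subtract a coboundary. For $t$ of either sign, consider the linear map
\[
(c,p)\longmapsto j^k\big(c+(I-P_t)(\chi p)\big),
\]
where $c\in\R$ and $p$ is a polynomial of degree at most $k$ with $p(0)=0$. By $H_1$, it depends smoothly on $t$. At $t=0$ it is triangular with respect to the degree. Its diagonal blocks are $1$ and the restrictions of $I-\bP$ to the homogeneous polynomials of degree $j$, for $1\le j\le k$. On such polynomials $\bP$ has spectral radius at most $\kappa(j)<1$. So the map is invertible for small $|t|$.

Hence there is a unique pair $(c(t),p_t)$, smooth in $t$, such that
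\begin{equation}\label{rem}
R_t=\ph_t-c(t)-(I-P_t)(\chi p_t)
\end{equation}
satisfies $j^kR_t=0$. We have $|R_t(y)|\le C|y|^{k+1}$ and $\nu_t(\ph_t)=c(t)+\nu_t(R_t)$. Let $q$ be the homogeneous term of degree $k+1$ in the Taylor expansion of $R_0$. We show that the theorem holds with
\begin{equation}\label{const}
\mathcal C=\nu_*(R_0)\quad\text{if }\alpha\notin\mathbb N,\qquad \mathcal C=\sigma_\alpha(q)\quad\text{if }\alpha\in\mathbb N .
\end{equation}
If $\alpha\notin\mathbb N$, then $k+1>\alpha$, and this is dominated convergence.

Let $\alpha=k+1$. Extend $q$ to $\R^N$ through the orthogonal projection on $V$. Take a smooth function $\phi$, compactly supported in $(0,\infty)$, with $\int\phi(r)\,dr/r=1$, and put $\psi(x)=q(x)\phi(|x|)$. Then $\Lambda(\psi)=\sigma_\alpha(q)$, and $\bar q=\int_0^1\rho^\alpha\psi_\rho\,d\rho/\rho$ equals $q$ near $o$. Thus
\[
|R_t-\bar q|\le C(|y|^{\alpha+1}+t|y|^\alpha).
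\]
By \eqref{tail}, and by Proposition \ref{Pmom} with $s$ close to $\alpha$, we get $\nu_t(R_t-\bar q)=O(\eps^\alpha)$.

Put $L=\log(1/\eps)$. The quantity $\rho^\alpha\nu_t(\psi_\rho)$ is $O(\min(\rho,\eps)^\alpha)$ for all $\rho\le1$. By Theorem \ref{Tstat}, it equals $\eps^\alpha(\Lambda(\psi)+o(1))$ uniformly for $\eps L\le\rho\le1/L$. Integration in $d\rho/\rho$ gives $\nu_t(\bar q)=\eps^\alpha L\,(\sigma_\alpha(q)+o(1))$.

Finally let $m=1$. The family $f_{-t}$ also satisfies $H$, and the function $c$ serves on both sides of $0$. So $\nu_t(\ph)$ is differentiable at $0$ if $\alpha>1$. If $\alpha\le1$, take $\ph\ge0$ vanishing near $o$, with $\nu_*(\ph)>0$. Then $t\mapsto\nu_t(\ph)$ attains its minimum $0$ at $t=0$, but it is not $o(t)$. So it is not differentiable.
\end{proof}

The recursion \eqref{rec} in the next proof replaces the identity for the dominant eigenvalue used in \cite{GL08,GGL}.

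\begin{proof}[Proof of Theorem \ref{Tlim}]
We treat the three cases together. Put $(\rho,\zeta)=(a,1)$ in case 1, $(1,1)$ in case 2, and $(1,1/a)$ in case 3. Put $\tau_0=1$ in cases 1 and 3. In all cases
\[
a=\rho/\zeta,\qquad\eps/\rho\to0,\qquad n\zeta^2(\eps/\rho)^\alpha\to\tau_0 .
\]
Fix $\xi$ and let $z=\xi/a$. Fix $\beta$ with $\alpha/2<\beta<\min(\alpha,1)$, so that $1+\beta>\alpha$. Let $\omega(y)=\min(\br y/\rho,1)$. Then $|e^{iz\ph}-1|\le C\zeta\omega$ and $\nu_t(\omega^\beta)\le C(\eps/\rho)^\beta$.

Let $g_j(y)=\E e^{izS_j}$ for the chain started at $y$, and let $a_j=\nu_t(g_j)$. Since $g_{j+1}=e^{iz\ph}P_tg_j$,
\begin{equation}\label{rec}
a_{j+1}=a_j\,\nu_t(e^{iz\ph})+\mathcal R_j,\qquad \mathcal R_j=\nu_t\big((e^{iz\ph}-1)(P_tg_j-a_j)\big).
\end{equation}

\emph{Step 1: the first term.} Write $b=\nu_t(\ph^\flat)$, where $\ph^\flat=\ph/(1+\ph^2/a^2)$ in case 1 and $\ph^\flat=\ph$ otherwise. We have $|e^{iz\ph}-1-iz\ph^\flat|\le C\zeta^2\omega^2$. By dominated convergence, $n\,\nu_t(e^{iz\ph}-1-iz\ph^\flat)$ has a limit $\Psi_1$. In the three cases it is, respectively,
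\[
\int\Big(e^{i\xi\ip vx}-1-\frac{i\xi\ip vx}{1+\ip vx^2}\Big)d\Lambda,\qquad \tau_0\,\nu_*(e^{i\xi\ph}-1-i\xi\ph),\qquad-\frac{\xi^2}2\nu_*(\ph^2).
\]
Also $|zb|\le C\zeta(\eps/\rho)^\beta=o(n^{-1/2})$, because $2\beta>\alpha$. Therefore
\[
\nu_t(e^{iz\ph})=e^{izb}\big(1+(\Psi_1+o(1))/n\big).
\]

\emph{Step 2: a coupling bound.} Let $\tilde Y_j$ be the chain driven by the same maps, with an independent starting point of law $\nu_t$. Put
\[
\tilde S_j=\sum_{l=1}^j\ph(\tilde Y_l),\qquad \Delta_j=\sum_{l=1}^j\ph(Y^y_{t,l})-\tilde S_j .
\]
Then $P_tg_j(y)-a_j=\E[(e^{iz\Delta_j}-1)e^{iz\tilde S_j}]$. In each of the three cases,
\[
|e^{iz(\ph(y)-\ph(y'))}-1|\le C\zeta(|y-y'|/\rho)^\beta .
\]
So \eqref{couple} and Proposition \ref{Pmom} give, for $0\le l\le j$,
\begin{equation}\label{trunc}
\E|e^{iz\Delta_j}-e^{iz\Delta_l}|\le Ce^{-cl}\zeta(\br y/\rho)^\beta .
\end{equation}
Taking $l=0$, and using also the trivial bound $2$, we obtain
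\begin{equation}\label{forget}
|P_tg_j-a_j|\le C\zeta\omega^\beta .
\end{equation}
Hence the integrand of $\mathcal R_j$ is at most $C\zeta^2\omega^{1+\beta}$, and $|\mathcal R_j|\le C/n$ by \eqref{tail}.

\emph{Step 3: the second term.} Define $\Upsilon(x)$ in the three cases as
\[
\E e^{i\xi\ip v{Zx}}-1,\qquad \E e^{i\xi\Theta(x)}-1,\qquad i\xi\,\E\Theta(x).
\]
Let $\Upsilon_l$ be the same function with the series $Z$ or $\Theta$ truncated after $l$ terms. By Proposition \ref{Pmom} and $\kappa(\beta)<1$, we have $\Upsilon_l\to\Upsilon$ locally uniformly. In particular $\Upsilon$ is continuous.

Fix $l$, and let $y=\rho x\in X$ with $x$ bounded. By \eqref{trunc}, replacing $\Delta_j$ by $\Delta_l$ changes $\zeta^{-1}(P_tg_j(y)-a_j)$ by $O(e^{-cl})$. The conditional expectation of $e^{iz\tilde S_j}$ given the past up to time $l$ is $e^{iz\tilde S_l}P_tg_{j-l}(\tilde Y_l)$. By \eqref{forget} and $\nu_t(\omega^\beta)\to0$, it differs from $a_{j-l}$ by $o(1)$ in $L^1$, uniformly in $j\geq l$. Taking expectations shows that $a_j-a_{j-l}=o(1)$.

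The variable $\zeta^{-1}(e^{iz\Delta_l}-1)$ is bounded by a constant depending on $l$. By \eqref{finite}, and since $\tilde Y_i/\rho\to0$ in probability for $i\le l$, its mean is $\Upsilon_l(x)+o(1)$. Consequently
\[
\zeta^{-1}\big(P_tg_j(\rho x)-a_j\big)=a_j\Upsilon_l(x)+O(e^{-cl})+o(1),
\]
uniformly for $j\ge l$ and bounded $x$. We integrate this, using Theorem \ref{Tstat}, and \eqref{dom} with $s=1+\beta$. We find
\[
\lim_{l\to\infty}\ \limsup_{t\to0}\ \sup_{j\ge l}|n\mathcal R_j-a_j\Psi_2|=0,
\]
where $\Psi_2$ is, respectively,
\[
\Lambda\big((e^{i\xi\ip v\cdot}-1)\Upsilon\big),\qquad \tau_0\,\nu_*\big((e^{i\xi\ph}-1)\Upsilon\big),\qquad i\xi\,\nu_*(\ph\Upsilon).
\]
In each case $\Psi_1+\Psi_2=\Psi$.

\emph{Step 4: convergence.} By \eqref{rec}, the numbers $\tilde a_j=e^{-ijzb}a_j$ satisfy
\[
\tilde a_0=1,\qquad \tilde a_{j+1}=\tilde a_j(1+\Psi/n)+\delta_j/n,
\]
where $\sum_{j\le ns}|\delta_j|=o(n)$ for each $s$. Hence $\tilde a_{\lfloor ns\rfloor}\to e^{s\Psi(\xi)}$. The bounds of Steps 1 and 2 are locally uniform in $\xi$, so $\Psi$ is continuous by Lebesgue's theorem. This gives convergence in law for the stationary chain.

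For both initial conditions, $\sup_j\E\,\omega(Y_{t,j})^\beta\to0$ by Proposition \ref{Pmom}. By \eqref{forget} and the Markov property, the conditional characteristic function of a sum over a block of length $j$, given the past, is $a_j+o(1)$ in $L^1$. So sums over consecutive blocks are asymptotically independent, with the same limits as in the stationary case. This gives the finite-dimensional distributions.

\emph{Step 5: non-degeneracy.} Let $v\ne0$. In case 1, \cite[Proposition 2.6]{GGL} shows that $\Psi(\xi)-C_\alpha(\xi v)$ is linear in $\xi$ and purely imaginary. By \cite[Theorem 1.1]{GGL}, the corresponding stable law is non-degenerate. In case 2, dominated convergence gives $\Psi(\xi)/\xi^2\to-\tau_0\sigma_\ph^2/2$ as $\xi\to0$. It remains to prove that $\sigma_\ph^2>0$.

Let $u=G\ph$. It is continuous, $|u|\le C|y|^\beta$ and $P_0u=\E\Theta$. In particular $u^2$ is $\nu_*$-integrable. By invariance,
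\[
\sigma_\ph^2=\nu_*\big(u^2-(P_0u)^2\big)=\int\mathrm{Var}\,u(f_0(y))\,d\nu_*(y).
\]
Suppose that this is $0$. The set $\mathrm{supp}\,\nu_*\cup\{o\}$ is almost surely invariant, and on it $u(f_0(y))=u(y)-\ph(y)$ almost surely. So $\Theta(y)$ is deterministic for $y$ in this set.

Let $x\ne0$ belong to the support of $\Lambda$. By Theorem \ref{Tstat}, there are points $x_\rho\to x$ with $\rho x_\rho\in\mathrm{supp}\,\nu_*$. By \eqref{finite} and Proposition \ref{Pmom}, $\rho^{-1}\Theta(\rho x_\rho)\to\ip{Z^*v}x$ in probability as $\rho\to0$. So $\ip{Z^*v}x$ is deterministic. This is impossible, because the law of $Z^*v$ charges no affine hyperplane \cite[Propositions 2.1 and 2.5]{GGL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texit}]
1) Let $F:X\to[0,1]$ be Lipschitz and equal to $1$ near $o$. Put
\[
g_j(y)=\E\prod_{i<j}F(Y^y_{t,i}),\qquad a_j=\nu_t(g_j),\qquad \Upsilon(y)=\E\prod_{i\ge1}F(Y^y_{0,i}).
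\]
Then $a_{j+1}-a_j=-\nu_t((1-F)P_tg_j)=O(\eps^\alpha)$. For $0<\beta<\min(\alpha,1)$, inequality \eqref{couple} gives $|g_j-a_j|\le C\br y^\beta$. By the Markov property, Proposition \ref{Pmom} and \eqref{finite}, for fixed $l$,
\[
P_tg_j(y)=\E\Big[g_{j-l}(Y^y_{t,l+1})\prod_{i=1}^lF(Y^y_{t,i})\Big]=a_j\Upsilon(y)+O(e^{-cl})+o(1),
\]
uniformly in $y$ and $j\ge l$. The function $\Upsilon$ is continuous, being a uniform limit of its truncations. As in Step 4 above, Theorem \ref{Tstat} now gives
\[
g_{\lfloor s\eps^{-\alpha}\rfloor}(o)\to e^{-s\Gamma(F)},\qquad \Gamma(F)=\nu_*((1-F)\Upsilon).
\]

We approximate $\mathbf 1_O$ from above and from below by such functions $F$, all equal to $1$ on a fixed neighbourhood of $o$, and converging to $\mathbf 1_O$ outside $\partial O$. By invariance, for $\nu_*$-almost every $y$ the unperturbed chain almost surely avoids $\partial O$. It also converges to $o$, so only finitely many factors differ from $1$. Hence $\Gamma(F)\to\Gamma(O)$, and $\mathbb P(T_O\ge s\eps^{-\alpha})\to e^{-s\Gamma(O)}$.

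Let $e(y)$ be the integrand defining $\Gamma(O)$, extended by $0$ on $O$. Decomposing according to the last visit to $X\setminus O$ gives $Ge=1$ on $X\setminus O$. If $\nu_*(e)=0$, invariance would give $\nu_*(X\setminus O)=0$. So $\Gamma(O)>0$.

2) Fix $s\in(0,\alpha)$. The inequality $P_0h_s\le\vartheta h_s$ near $o$, with $\vartheta<1$, does not use $H_3$. Choose $\chi$ supported in a ball where it holds, and replace $f_t(y)$ by $f_t(\chi(y)y)$. The new maps have the same pair $(Q,M)$, and they satisfy $P_0h_s\le\vartheta h_s$ on all of $X$. So they satisfy $H$. Exit times from balls contained in $\{\chi=1\}$ are unchanged. Part 1 applies to all small radii outside a countable set, since $\nu_*$ is a nonzero Radon measure.
\end{proof}

\section{On the Lyapunov exponent near an affine random walk}\label{S5}

In this section we prove Theorem \ref{Tlyap}. We write $W=v_1+M_1^*W'$, where $W'$ has the law of $W$ and is independent of $(M_1,v_1)$. This law is the stationary measure of the pair $(v,M^*)$. So it has moments of all orders less than $\alpha$, it charges no proper affine subspace, and it has a tail measure $\Delta\ne0$ as in \eqref{kesten}. The measure $\Delta$ is invariant under $\bP_*g(w)=\E g(M^*w)$. For $0<\delta<\alpha$, independence gives
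\begin{equation}\label{int}
\E\big[|v_1|^\delta(|W|+|W-v_1|)^{\alpha-\delta}\big]<\infty .
\end{equation}
We have $g_\pm(w)=\alpha^{-1}\int\ip wx_\pm^\alpha d\sigma_\alpha(x)$. Hence \eqref{int} shows that the expectations $b_\pm$ converge absolutely.

\begin{lemma}\label{Lpos}
We have $b_\pm\ge0$ and $b_++b_->0$.
\end{lemma}
\begin{proof}
Let $g$ be $g_+$, $g_-$ or $g_++g_-$, and let $b=\E[g(W)-g(W-v_1)]$. Invariance of $\Lambda$ gives $\bP_*g=g$. For $T>0$ put $g^T=\min(g,T)$, so that $g^T-\bP_*g^T\ge0$. By dominated convergence and homogeneity,
\begin{align*}
b&=\lim_{T\to\infty}\E\big[g^T(W)-g^T(M_1^*W')\big]\\
&=\lim_{T\to\infty}T\,\E\big[(g^1-\bP_*g^1)(T^{-1/\alpha}W)\big]\ \ge\ \Delta(g^1-\bP_*g^1)\ \ge\ 0 .
\end{align*}
Suppose that $b=0$. Then $\Delta\big(\bP_*^n(g^1-\bP_*g^1)\big)=0$ for all $n$. Since $\bP_*^ng^1\to0$ pointwise, summing over $n$ gives $\Delta(g^1)=0$. This is impossible for $g=g_++g_-$, which is positive outside $0$.
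\end{proof}

We apply the previous results to the action of $B(t)$ on $X=\mathbb P(V\oplus\R)$, with $o=[0:1]$. In the chart $y\mapsto[y:1]$,
\[
f_t(y)=\frac{M(t)y+t^mQ(t)}{1+\ip{v(t)}y}.
\]
Conditions $H_1$ and $H_2$ follow from the assumptions. At $t=0$, the product of $n$ matrices sends $(y,z)$ to
\[
\Big(\Pi_ny,\ z+\sum_{j\le n}\ip{\Pi_{j-1}^*v_j}y\Big).
\]
This vector converges almost surely to $(0,z+\ip Wy)$, which is nonzero almost surely if $(y,z)\neq0$. So the chain converges to $o$ from every point, and $H_3$ holds.

Put $\ph_t([x])=\E\log(|B(t)x|/|x|)$. The top Lyapunov exponent is the maximum of $\nu(\ph_t)$ over the stationary measures $\nu$ \cite{FK}. Hence $\lambda(t)=\nu_t(\ph_t)$ for small $t$, and Theorem \ref{Tresp} applies, with $c(0)=\ph_0(o)=0$. It remains to compute the constant \eqref{const}.

Let $T_k$ be the Taylor polynomial of degree $k$ of $\log(1+z)$, and put
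\[
\ell(z)=\log|1+z|-T_k(z),\qquad u_0(y)=\chi(y)\Big(\E\,T_k(\ip Wy)-\tfrac12\log(1+|y|^2)\Big).
\]

\begin{lemma}\label{Ljet}
The Taylor expansion at $o$ of $\ph_0-(I-P_0)u_0$ has no term of degree at most $k$. Its term of degree $k+1$ is
\[
\frac{(-1)^k}{k+1}\,\E\big[\ip Wy^{k+1}-\ip{W-v_1}y^{k+1}\big].
\]
In particular, in \eqref{rem} we have $p_0=j^ku_0$.
\end{lemma}
\begin{proof}
Near $y=0$,
\[
\log\frac{|B(0)(y,1)|}{|(y,1)|}=\log(1+\ip vy)+\tfrac12\log(1+|f_0(y)|^2)-\tfrac12\log(1+|y|^2).
\]
So the required expansion is the termwise expectation of the expansion of
\[
\log(1+\ip{v_1}y)-T_k(\ip Wy)+T_k(\ip{W'}{f_{0,1}(y)}).
\]
Each coefficient is integrable, since it has degree at most $k<\alpha$ in $W'$. We have
\[
1+\ip Wy=(1+\ip{v_1}y)\big(1+\ip{W'}{f_{0,1}(y)}\big).
\]
Hence the expression above equals $\ell(\ip Wy)-\ell(\ip{W'}{f_{0,1}(y)})$, whose expansion begins as stated. The last assertion follows from the uniqueness of $(c(0),p_0)$.
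\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlyap}]
\emph{Case $\alpha=k+1$.} The polynomial $q$ in \eqref{const} differs from the one in Lemma \ref{Ljet} by $(I-\bP)q'$, where $q'$ is the term of degree $\alpha$ of $u_0$. Invariance of $\Lambda$ gives $\sigma_\alpha((I-\bP)q')=0$. Also
\[
\sigma_\alpha(\ip w\cdot^\alpha)=\alpha\big(g_+(w)+(-1)^\alpha g_-(w)\big).
\]
Hence $\mathcal C=(-1)^{\alpha+1}(b_++(-1)^\alpha b_-)=(-1)^{\alpha+1}b_+-b_-$.

\emph{Case $\alpha\notin\mathbb N$.} The function $[x]\mapsto\log(|B(0)x|/|x|)$ vanishes at $o$, and its Lipschitz constant is integrable. By Proposition \ref{Pmom}, its sum along the unperturbed chain converges in $L^1$, with a norm bounded uniformly in the starting point. Starting from $[y:1]$, this sum is $\log|1+\ip Wy|-\frac12\log(1+|y|^2)$. Therefore
\[
G\ph_0(y)=\E\log|1+\ip Wy|-\tfrac12\log(1+|y|^2).
\]
In particular $F(y)=\E\,\ell(\ip Wy)$ is well defined and continuous on $V$, and it is $O(|y|^k+\log|y|)$ at infinity.

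We have $GR_0=G\ph_0-\chi p_0$. By Lemma \ref{Ljet}, near $0$,
\[
\chi GR_0-F=u_0-p_0=O(|y|^{k+1}).
\]
Since $k<\alpha<k+1$, the function $\chi GR_0-F$ is $\Lambda$-integrable. So its image under $I-\bP$ has integral $0$. Formula \eqref{nustar}, which is valid for the test function $R_0$, now gives
\begin{equation}\label{C}
\mathcal C=\Lambda(F-\bP F)=\int\E\big[\ell(\ip Wy)-\ell(\ip{W-v_1}y)\big]d\Lambda(y).
\end{equation}

We have $\ell'(z)=(-z)^k/(1+z)$. We integrate by parts and use the classical integrals, valid for $0<s<1$,
\[
\int_0^\infty\frac{r^{s-1}}{1+r}dr=\frac\pi{\sin\pi s},\qquad \mathrm{p.v.}\!\int_0^\infty\frac{r^{s-1}}{1-r}dr=\pi\cot\pi s ,
\]
with $s=k+1-\alpha$. This gives, for real $x$,
\begin{equation}\label{mellin}
\int_0^\infty\ell(xr)\,\frac{dr}{r^{\alpha+1}}=\frac{\pi}{\alpha\sin\pi\alpha}\big(x_+^\alpha+x_-^\alpha\cos\pi\alpha\big).
\end{equation}
To exchange the integrals in \eqref{C}, we note that for $\delta=\min(\alpha,1)/2$
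\[
\int_0^\infty|\ell(xr)-\ell(x'r)|\,\frac{dr}{r^{\alpha+1}}\le C|x-x'|^\delta(|x|+|x'|)^{\alpha-\delta}.
\]
By homogeneity we may assume $\max(|x|,|x'|)=1$. For $|x-x'|\ge1/2$ the triangle inequality suffices. For $|x-x'|<1/2$, the formula for $\ell'$ bounds the integral by $C|x-x'|\log(1/|x-x'|)$, the logarithm coming from the singularity at $xr=-1$.

Together with \eqref{int}, this justifies Fubini's theorem. Then \eqref{C} and \eqref{mellin} give
\[
\mathcal C=\frac{\pi}{\sin\pi\alpha}\,(b_++b_-\cos\pi\alpha).
\]

Finally let $m=1$. Changing $t$ into $-t$ changes $Q$ into $-Q$, so it exchanges $b_+$ and $b_-$. The function $c$ is the same on both sides of $0$. The coefficients of $|t|^\alpha$ on the two sides have sum
\[
\pi(b_++b_-)\cot(\pi\alpha/2),
\]
which is nonzero by Lemma \ref{Lpos}. As $\alpha$ is not an integer, the last assertion follows.
\end{proof}

\end{document}
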